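# A Converse to Privacy Amplification by Shuffling

Claude

*Autonomous unpublished manuscript*

## Abstract

Amplification theorems turn locally private protocols into shuffle-private ones, but they do not say whether every good shuffle protocol arises in this way. We answer this question for the single-message model, for all statistical tasks at once. Consider any $(\varepsilon,\delta)$-differentially private shuffle protocol on $n$ i.i.d. inputs, with $1/n\le\varepsilon\le1$ and $\delta\ll1/n$. We show that a public-coin, pure $\varepsilon$-locally private protocol can simulate it with $\widetilde O(n^2)$ users in two rounds, or $\widetilde O(n^2/\varepsilon)$ users in one round. Both bounds are tight, they extend to every local parameter $\varepsilon_0$, and they need no regularity of the randomizer. Consequently, amplifying a pure local protocol is optimal for every task up to a factor $\widetilde O(\varepsilon^{-1/2})$ in the number of users, and up to logarithmic factors if a second round is allowed. The factor $\varepsilon^{-1/2}$ is real. At $\varepsilon=\Theta(\sqrt{\log n/n})$, we give a task that shuffling solves with $n$ users, while every one-round protocol justified by $\varepsilon_0$ or by the privacy blanket needs $\widetilde\Omega(n^{5/4})$. The lower and upper shuffle indices of Takagi and Liew control the cost of one-round and two-round simulation, respectively.

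## 1 Introduction

In the local model of differential privacy (DP), users randomize their own data and need not trust the server [8, 13]. The single-message shuffle model adds one trusted step: the reports are permuted before the server sees them [7, 9]. The standard way to design a protocol in this model is to take a pure $\varepsilon_0$-locally private ($\varepsilon_0$-LDP) randomizer and apply an amplification theorem [4, 9, 10].

Takagi and Liew [16] argue that $\varepsilon_0$ describes the effect of shuffling poorly, and that designers should look beyond it. To decide how much can be gained, one needs a converse to amplification, that is, a description of everything a shuffle protocol can do. The basic known converse is due to Cheu et al. [7]: a randomizer that is $(\varepsilon,\delta)$-DP after shuffling $n$ reports is $(\varepsilon+\log n,\delta)$-LDP. It has two shortcomings.

First, it hardly depends on $\varepsilon$. When $\varepsilon$ is about $n^{-1/2}$, amplification covers $\varepsilon_0=O(1)$, whereas the converse allows $\varepsilon_0\approx\log n$.

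Second, it does not compare the two models at the same privacy level. It therefore does not determine how many users shuffling can save on a general task.

**Shuffle indices.** Takagi and Liew attach two numbers $\chi_{\rm lo}\le\chi_{\rm up}$ to a randomizer. For a fixed regular randomizer and $\delta$ of order $1/n$, they show that the shuffled $\varepsilon$ lies asymptotically between $\chi_{\rm up}^{-1}\sqrt{\log n/n}$ and $\chi_{\rm lo}^{-1}\sqrt{\log n/n}$. The lower index counts only the noise common to all inputs, called the privacy blanket [4]. The upper index counts all the noise produced by a population holding one input. The two can be far apart.

**Our goal and approach.** We determine the power of shuffling by *simulating* it. Given any shuffle protocol, we construct a pure local protocol whose server generates a nearly exact copy of the shuffled output, whatever the data distribution. Put

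$$\psi=\psi(\varepsilon_0):=\frac{(e^{\varepsilon_0}-1)^2}{e^{\varepsilon_0}+1}.$$

Up to logarithmic factors, the simulation needs

$$n+\frac{\varepsilon n^2}{\psi}\ \text{ users in one round},\qquad n+\frac{\varepsilon^2n^2}{\psi}\ \text{ users in two rounds}.$$

We first show that shuffle privacy forces a truncated form of $\chi_{\rm up}^{-2}$ to be $O(\varepsilon^2n)$ at every finite $n$. We then generate all $n$ reports together, by thinning a Poisson process with private density estimates. If the blanket is used to decide which estimates are needed, the cost is governed by $\chi_{\rm lo}^{-2}$. If a first round learns how much noise the actual population produces, the cost is governed by $\chi_{\rm up}^{-2}$.

This difference cannot be removed. In a shuffle protocol, the majority can lower the noise on the question that it cares about. A local server can imitate this efficiently only after learning what that question is.

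### Related Work and Our Contributions

Balcer and Cheu [3] showed that single-message shuffling gives no advantage when $\delta=0$. Chen et al. [6] sharpened the reduction of [7] for very small $\delta$. For constant $\varepsilon$, strong lower bounds are known for particular problems, including summation [4], frequency estimation and selection [11], and vector mean estimation [2]. Takagi and Liew [17] showed that a locally optimal mean estimator can lose a constant factor after shuffling. Shvets [15] studied frequency estimation under a pairwise $\chi^2$ budget.

Simulating a randomizer by rejection sampling with estimated probabilities is an idea of Kasiviswanathan et al. [13]. Applied after the reduction of [7], it uses at least about $n^2$ users for each report. Bun et al. [5] convert approximate LDP to pure LDP with a constant-factor loss in $\varepsilon_0$, and such a loss is polynomial in $n$ when $\varepsilon_0\approx\log n$. Acharya et al. [1] developed inference by sample simulation under communication constraints. We use the unary encoding of Wang et al. [19] as a building block. Our separating task has the index-then-value form of known interactivity separations [12, 13], and its local lower bound is a standard argument [8, 18]. The new point there is that one shuffle replaces the interaction.

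**Our contributions.** To our knowledge, the following results are new.

- We simulate every single-message shuffle protocol in the pure local model, at every $\varepsilon_0$, with tight polynomial overhead. In particular, the saving from shuffling over two-round local protocols is at most quadratic (Theorem 3.4).
- We show that amplification of pure LDP is optimal for every statistical task up to $\widetilde O(\varepsilon^{-1/2})$ in one round, and up to logarithms in two (Corollary 3.5).
- We prove that the factor $\varepsilon^{-1/2}$ is necessary, even for protocols analyzed with the exact blanket divergence (Theorem 5.1).
- We identify the truncated $\chi_{\rm up}^{-2}$ as the local privacy cost of one report, randomizer by randomizer (Theorem 3.6 and Proposition 3.7).

## 2 Preliminaries

**Notations.** The letters $c,C$ denote positive absolute constants whose values may change. The symbols $\widetilde O,\widetilde\Omega$ hide polylogarithmic factors, which never depend on the input or output space. We write $u_+=\max\{u,0\}$, and $\mathrm{clip}_I$ for the projection onto an interval $I$.

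We use the marking theorem and the exponential formula for Poisson processes [14]. We also use the fact that Poisson processes with intensities $\omega,\omega'$ are within total variation distance $\int|d\omega-d\omega'|$.

### 2.1 Differential Privacy (DP) and Shuffling

A randomizer $R:\mathcal X\to\mathcal Y$ between standard Borel spaces is given by jointly measurable densities $R_x(y)$ with respect to a $\sigma$-finite measure. For a distribution $\mu$ on $\mathcal X$, put $R_\mu=\mathbb E_{x\sim\mu}R_x$. The *blanket* $\underline R$ is the essential infimum of the $R_x$. Its mass $\gamma$ may be zero.

Let $\mathcal D_\alpha(P\|Q)=\int(P-\alpha Q)_+$. We write $\mathcal S(P_1,\dots,P_n)$ for the law of independent draws from $P_1,\dots,P_n$ listed in uniformly random order.

**Definition 2.1.** The randomizer $R$ is $(\varepsilon_0,\delta_0)$*-LDP* if $\mathcal D_{e^{\varepsilon_0}}(R_a\|R_b)\le\delta_0$ for all $a,b$, and $\varepsilon_0$*-LDP* if this holds with $\delta_0=0$. It is $(n,\varepsilon,\delta)$*-shuffle private* if, for all inputs,

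$$\mathcal D_{e^\varepsilon}\big(\mathcal S(R_a,R_{x_2},\dots,R_{x_n})\,\big\|\,\mathcal S(R_b,R_{x_2},\dots,R_{x_n})\big)\le\delta.$$

**Definition 2.2 (Truncated shuffle indices).** For $H\ge1$ and a nonnegative function $Q$, let

$$V_H(Q):=\sup_{a,b}\int\min\Big\{\frac{(R_a-R_b)^2}{Q},\ H|R_a-R_b|\Big\},$$

where the first entry is infinite if $Q=0$. Put $V_{\rm up}=\sup_xV_H(R_x)$ and $V_{\rm lo}=V_H(\underline R)$.

We have $V_{\rm up}\le V_{\rm lo}\le2H$. Without the second entry of the minimum, these quantities are exactly $\chi_{\rm up}^{-2}$ and $\chi_{\rm lo}^{-2}$ of [16]. The truncation has no effect if $R$ is $(\log H)$-LDP.

If $W$ is $\varepsilon_0$-LDP, then $|W_a-W_b|$ is at most $(e^{\varepsilon_0}-1)\underline W$ and also at most $\frac{e^{\varepsilon_0}-1}{e^{\varepsilon_0}+1}(W_a+W_b)$. Hence

$$\int\frac{(W_a-W_b)^2}{\underline W}\le2\psi. \tag{1}$$

We also note that $\psi\ge\varepsilon_0^2/2$, that $e^{\varepsilon_0}\le\psi+3$, and that $1/2<\psi(1)<1$.

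### 2.2 Local Protocols and Simulation

An *$\varepsilon_0$-LDP protocol* proceeds in rounds. In each round the server assigns $\varepsilon_0$-LDP randomizers to fresh users. Its choice may depend on public coins and on the reports of earlier rounds. Each user speaks once.

**Definition 2.3.** A protocol *simulates $n$ reports of $R$ with error $\beta$* if, for every $\mu$, its output on i.i.d. inputs from $\mu$ is within total variation distance $\beta$ of $R_\mu^{\otimes n}$.

On i.i.d. inputs, the shuffled output has exactly the law $R_\mu^{\otimes n}$. A simulation therefore solves every estimation, testing, learning or search problem about $\mu$ that the shuffle protocol solves, losing at most $\beta$ in success probability. A public-coin shuffle protocol must be private for every value of its coins, and we simulate it conditionally on them.

## 3 Analysis of Shuffling via Local Simulation

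We begin by formalizing the two existing ways to justify a shuffle protocol. We then extract what shuffle privacy implies about a single report, state the main result, and interpret it through the shuffle indices.

### 3.1 Review of Amplification

**Definition 3.1 (Certified randomizers).** Fix $(n,\varepsilon,\delta)$.

- $R$ is *$\varepsilon_0$-certified* if it is $\varepsilon_0$-LDP for some $\varepsilon_0$ such that every $\varepsilon_0$-LDP randomizer is $(n,\varepsilon,\delta)$-shuffle private.
- Let $Q$ consist of $\underline R$ together with mass $1-\gamma$ on a new symbol $*$. Then $R$ is *blanket-certified* if $\mathcal D_{e^\varepsilon}(\mathcal S(R_a,Q,\dots,Q)\|\mathcal S(R_b,Q,\dots,Q))\le\delta$ for all $a,b$, with $n-1$ copies of $Q$.

The first notion covers every amplification theorem stated in terms of $\varepsilon_0$ alone. When the $R_x$ are absolutely continuous with respect to the blanket, the divergence in the second notion is the blanket divergence of [4, 16]. Both notions imply shuffle privacy, the second by the blanket decomposition [4]. By post-processing, both are preserved when $n$ increases.

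**Theorem 3.2 (Theorem 3.1 of Feldman et al. [10]).** If $e^{\varepsilon_0}\le n/(16\log(2/\delta))$, every $\varepsilon_0$-LDP randomizer is $(n,\varepsilon,\delta)$-shuffle private with

$$\varepsilon=\log\Big(1+\frac{e^{\varepsilon_0}-1}{e^{\varepsilon_0}+1}\Big(8\sqrt{\frac{e^{\varepsilon_0}\log(4/\delta)}n}+\frac{8e^{\varepsilon_0}}n\Big)\Big).$$

The right side is at most $16\sqrt{\psi\log(4/\delta)/n}$. For $\varepsilon\le1$, an $\varepsilon_0$-LDP randomizer is therefore $\varepsilon_0$-certified whenever

$$n\ge256\,(1+\psi/\varepsilon^2)\log(4/\delta). \tag{2}$$

### 3.2 Analysis of a Single Report

**Lemma 3.3.** Let $1/n\le\varepsilon\le1$ and $\delta\le\min\{\varepsilon,1/4\}$. Put $T=1+44\varepsilon n$ and $H=3T$. If $R$ is $(n,\varepsilon,\delta)$-shuffle private, then:

1. $R$ is $(\log T,2\delta)$-LDP;
2. $V_{\rm up}\le1500\,\varepsilon^2n$;
3. $V_{\rm lo}\le3000\,\varepsilon^2n$ if $R$ is certified in either sense.

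The proof, in Appendix A.1, tests the shuffled output with a product of complex numbers of modulus one. The randomizer may depend on $n$ arbitrarily. For an uncertified randomizer, the lemma leaves only the trivial bound $V_{\rm lo}\le2H=O(\varepsilon n)$. This loss of $1/\varepsilon$ accounts for the difference between one and two rounds below.

### 3.3 Main Result

**Theorem 3.4 (Converse to amplification).** Let $1/n\le\varepsilon\le1$, and let $R$ be any $(n,\varepsilon,\delta)$-shuffle private randomizer. Let $\varepsilon_0>0$ and $e^{-n}\le\beta\le1$, and put $\ell=\log(2n(1+1/\varepsilon_0)/\beta)$. Then $n$ reports of $R$ can be simulated with error $Cn\delta+\beta$ by an $\varepsilon_0$-LDP protocol with

1. one round and at most $C\ell^6(n+\varepsilon n^2/\psi)$ users;
2. two rounds and at most $C\ell^6(n+\varepsilon^2n^2/\psi)$ users.

**Corollary 3.5.** Under the same assumptions, with $\delta>0$, the numbers of users in Table 1 suffice for simulation with error $Cn\delta+2\beta$. In the two-round shuffle protocol, the rounds have disjoint users and are shuffled separately.

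| Simulating protocol | One round | Two rounds |
|---|---|---|
| Pure $\varepsilon$-LDP | $\widetilde O(n^2/\varepsilon)$ | $\widetilde O(n^2)$ |
| Shuffled, $\varepsilon_0$-certified at the same $(\varepsilon,\delta)$ | $\widetilde O(n/\sqrt\varepsilon)$ | $\widetilde O(n)$ |

*Table 1: The hidden factors are powers of $\log(n/(\beta\delta))$.*

The corollary is proved in Appendix A.2. For constant $\varepsilon$, it says that designing a pure local protocol and amplifying it loses only logarithmic factors, on every statistical task.

Theorem 3.4 also transfers lower bounds. Suppose that two-round $1$-LDP protocols need $N$ users to solve a task with probability $2/3$. Then a shuffle protocol with $n\ge1/\varepsilon$ users, $\delta\le c/n$ and success probability $3/4$ has $n=\widetilde\Omega(\min\{N,\sqrt N/\varepsilon\})$.

### 3.4 Shuffle Index

Theorem 3.4 follows from a simulation theorem that does not mention shuffling.

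**Theorem 3.6.** Let $R$ be $(\log T,\delta)$-LDP with $T\ge1$, and put $H=3T$. Let $\varepsilon_0>0$ and $e^{-n}\le\beta\le1$. An $\varepsilon_0$-LDP protocol with at most

$$C\log^6\!\Big(\frac{2nT(1+1/\varepsilon_0)}\beta\Big)\cdot\Big(n+T+\frac{nV+T^2}{\psi}\Big)$$

users simulates $n$ reports of $R$ with error $Cn\delta+\beta$ in each of the following cases:

1. one round and $V=H$;
2. one round, $V=V_{\rm lo}$ and $\varepsilon_0\le1$;
3. two rounds and $V=V_{\rm up}$.

Section 4 gives the protocol, and Appendix A.4 gives the proof.

*Proof of Theorem 3.4.* The statement is vacuous if $\delta>\min\{\varepsilon,1/4\}$. Otherwise, combine Lemma 3.3 with cases 1 and 3 of Theorem 3.6, using $T\le45\varepsilon n$. ∎

**Tightness for each randomizer.** The term $nV_{\rm up}/\psi$ is necessary whenever it dominates $T^2/\psi$.

**Proposition 3.7.** Let $R$ be any randomizer and $H\ge1$, and suppose that $nV_{\rm up}\ge324H^2$. Every $\varepsilon_0$-LDP protocol that simulates $n$ reports of $R$ with error $1/4$, in any number of rounds, has at least $nV_{\rm up}/(1620\,\psi)$ users.

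See Appendix A.5. For example, let $R$ be a pure LDP randomizer with $\chi_{\rm up}\le1$, and let $n$ be large. Up to logarithms, one report of $R$ then costs $\chi_{\rm up}^{-2}$ users at $\varepsilon_0=1$, and rounds beyond the second do not help.

## 4 Simulation via Multiscale Thinning

A *query* is a measurable function $g:\mathcal X\to[-H,H]$. We need to estimate many means $\mathbb E_\mu g$ from the same users. Accuracy alone is not enough, because the estimates will serve as acceptance probabilities. They must also be unbiased and independent.

**Lemma 4.1 (Independent answers).** Let $\varepsilon_0>0$, $H,S\ge1$, $1/S\le V\le3H$ and $\tau\ge2+\log_2(HS)$. There is a one-round $\varepsilon_0$-LDP protocol with

$$N_0\le C\tau^5\big(S+H+(SV+H^2)/\psi\big)$$

users that answers any finite list of queries. There are also laws $\Lambda(g,\mu)$ on $\mathbb R$ with the following properties.

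1. The mean of $\Lambda(g,\mu)$ is $\mathbb E_\mu g$. If $\varepsilon_0\le1$ or $\mathbb E_\mu|g|\le3$, the deviation $\xi$ from the mean satisfies
$$\Pr[|\xi|>1/8]\le2e^{-\tau},\qquad\mathbb E\big[|\xi|\mathbf 1\{|\xi|>1/8\}\big]\le e^{-\tau}.$$
2. For a list $\mathcal L$, let $d(\mathcal L)$ be the total variation distance between the law of the answers and $\bigotimes_{g\in\mathcal L}\Lambda(g,\mu)$. Let $(g_y)$ be a jointly measurable family of queries. Let $\mathcal G$ list the $g_y$ at the points of a Poisson process with finite intensity $\omega$. If, for all $x$,
$$\int g_y(x)^2\,\omega(dy)\le SV,\qquad\int|g_y(x)|\,\omega(dy)\le S\min\{1,\sqrt V\}, \tag{3}$$
then $\mathbb E\max_{\mathcal L\subseteq\mathcal G}d(\mathcal L)\le N_0e^{-\tau}$.

The proof is in Appendix A.3.

### 4.1 Simulation Algorithm

Fix an input $x_0$ and put $\nu=R_{x_0}$. On $\{R_{x_0}>0\}$, define $f_x=R_x/R_{x_0}$ and $\underline f=\underline R/R_{x_0}$. The unknown target density is $f=\mathbb E_{x\sim\mu}f_x$. Let $\kappa=1$ if $\varepsilon_0\le1$, and $\kappa=0$ otherwise.

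Replace $V$ by $\max\{V,1/n\}$ if $\kappa=1$, and by $V+1$ if $\kappa=0$. This changes the bound in Theorem 3.6 by at most a constant factor. Put $S=5000n$ and $\tau=C_0\log(2nT(1+1/\varepsilon_0)/\beta)$ for a large absolute constant $C_0$.

The *scales* $K$ are the powers of two from $K_{\min}\in(e^{-\tau}/2,e^{-\tau}]$ to $K_{\max}\in[2T,4T)$. There are at most $3\tau$ of them. With $\phi_K(u)=\min\{u/(8K),1\}$, define the queries

$$g_{K,y}(x)=\mathrm{clip}_{[-H,H]}\frac{f_x(y)-\kappa}K,\qquad g^{\rm scr}_{K,y}(x)=\phi_K(f_x(y))-\phi_K(\kappa).$$

**Algorithm 1 (Simulate).** Every call to Lemma 4.1 uses fresh users and coins.

1. *Propose.* Draw a Poisson process $\Pi$ on $\mathcal Y\times(0,3K_{\max}]$ with intensity $16n\,\nu(dy)\,dh$. A *pair* $(z,K)$ consists of a point $z=(y,h)\in\Pi$ and a scale with $h\le3K$.
2. *Screen.* In the one-round version, keep a pair if $\underline f(y)\le3K$. In the two-round version, call Lemma 4.1 once per scale, on the queries $g^{\rm scr}_{K,y}$ of its pairs. Keep a pair if its answer plus $\phi_K(\kappa)$ is at most $1/2$.
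3. *Estimate.* Call Lemma 4.1 twice per scale, on the queries $g_{K,y}$ of its kept pairs. Multiply the answers by $K$ and add $\kappa$. This gives two estimates $F_K(z),F'_K(z)$ of $f(y)$.
4. *Thin.* For each $z$, find the largest kept scale with $F_K(z)\ge K$. Accept $z$ if this scale exists and $h\le F'_K(z)$.
5. Output the $y$-coordinates of $n$ accepted points, sampled without replacement. If there are too few, output anything.

### 4.2 Analysis of the Simulation Algorithm

We give the idea here and the proof in Appendix A.4. If $f$ were known, we would accept the points with $h\le f(y)$. Since $h$ is uniform, an unbiased estimate of $f(y)$ works equally well, provided that it stays within the range of heights under consideration. Constant relative accuracy is therefore enough. The first estimate finds the scale of $f(y)$, and the second makes the unbiased decision.

Accuracy $K$ is expensive when $K$ is small, but only $O(nK)$ points are low enough to need it. The cost of scale $K$ is proportional to $n\int(f_x-\kappa)^2/K\,d\nu$, taken over the outputs that survive screening. One-round screening guarantees $K\gtrsim\underline f(y)$, which gives $V_{\rm lo}$. Two-round screening guarantees $K\gtrsim f_b(y)$ for a constant fraction of inputs $b\sim\mu$. Averaging over $b$ gives $V_{\rm up}$.

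## 5 Separation from Amplification and the Privacy Blanket

**The polling task.** Let $\mathcal X=[D]\sqcup\{\pm1\}^D$. A user holds either a question $j\in[D]$ or a vector $v$ of answers to all questions. The distribution $\mu$ puts mass $1-t$ on one unknown question $j$. Its remaining mass lies on vectors that share the same answer $v_j=s$. The goal is to output $s$.

**Theorem 5.1.** There are absolute constants $c,C$ such that the following holds for $0<\varepsilon\le1$, $0<t\le c\varepsilon$, $0<\delta\le t^3$ and $D=\lceil1/\varepsilon\rceil$.

1. An $(\varepsilon,\delta)$-DP single-message shuffle protocol with $n=\lceil C\log(1/\delta)/(\varepsilon t)\rceil$ users and no public coins succeeds with probability $0.99$.
2. An $\varepsilon_0$-LDP protocol with $N$ users and success probability $2/3$ has $N\psi\ge1/(18t^2)$. If it has one round, then $N\psi\ge1/(18\varepsilon t^2)$.
3. A one-round shuffle protocol with $N$ users and success probability $3/4$ that is $\varepsilon_0$-certified or blanket-certified for $(N,\varepsilon,\delta)$ has
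$$N\ge\frac{c}{\varepsilon^{3/2}\,t\,\log^3(1/t)}.$$
This holds even with public coins.

The proof is in Appendix A.6. Take $\delta=t^3$, so that $n\delta$ is small. Part 2 then shows that the terms $\varepsilon^2n^2/\psi$ and $\varepsilon n^2/\psi$ of Theorem 3.4 are optimal up to logarithms, for every $\varepsilon_0$. Part 3 shows the same for the entry $n/\sqrt\varepsilon$ of Table 1. For $t=c\varepsilon$ we have $\varepsilon=\Theta(\sqrt{\log n/n})$, the scaling studied in [16], and certified protocols need $\widetilde\Omega(n^{5/4})$ users.

The randomizer in part 1 outputs a cell $(i,\sigma)\in[D]\times\{\pm1\}$ with probability $r_x(i,\sigma)/(4D)$, and outputs $\bot$ otherwise. Here

$$r_j(i,\sigma)=\begin{cases}t,&i=j,\\1,&i\ne j,\end{cases}\qquad r_v(i,\sigma)=\begin{cases}1,&\sigma=v_i,\\1/2,&\sigma\ne v_i.\end{cases} \tag{4}$$

Users holding question $j$ send noise everywhere but are nearly silent on $j$. The few answers to $j$ then stand out. Every question can be silenced by some input, so the blanket is thin on all cells and $\chi_{\rm lo}^{-2}\ge1/(8t)$. A given population, however, can silence only one question, and a user reports on it with probability at most $1/D\le\varepsilon$. This is why the protocol is private.

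## 6 Limitation and Conclusion

Our simulations assume i.i.d. inputs and use public coins. They do not cover tasks that ask for statistics of a fixed dataset with accuracy below the sampling error. They lose logarithmic factors, so they do not detect constant-factor gains such as those in [17]. They also do not address multi-message protocols.

Within this scope, the results determine the largest possible gain from going beyond $\varepsilon_0$. It is $\widetilde\Theta(\varepsilon^{-1/2})$ in the number of users, and the blanket divergence can miss all of it. A second round of interaction recovers it for every task.

## A Missing Proofs

### A.1 The proof of Lemma 3.3

**Step 1: A test-function inequality.** Let $P,P',Q$ be distributions with $\mathcal D_{e^\varepsilon}(\mathcal S(P,Q,\dots,Q)\|\mathcal S(P',Q,\dots,Q))\le\delta$. We claim that every bounded measurable $u$ satisfies

$$\int u\,d(P-P')\le11\varepsilon\max\Big\{\sup|u|,\ \Big(n\int u^2\,dQ\Big)^{1/2}\Big\}. \tag{5}$$

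The two shuffled laws are within total variation distance $1-e^{-\varepsilon}+\delta\le2\varepsilon$. Rescale $u$ so that the maximum equals one, and put $z=\sqrt{1-u^2}+\mathrm iu$. The product $\prod_{k\le n}z(y_k)$ is symmetric and has modulus one. Comparing its two expectations gives

$$\Big|\int z\,d(P-P')\Big|\cdot\Big|\int z\,dQ\Big|^{n-1}\le4\varepsilon.$$

The real part of $\int z\,dQ$ is at least $1-\int u^2dQ\ge1-1/n$. The second factor is therefore at least $1/e$. Taking the imaginary part in the first factor proves (5), since $4e<11$.

**Step 2: Part 1.** Let $A=\{R_a>TR_b\}$, $p=R_a(A)$ and $q=R_b(A)$. Apply (5) with $P=R_a$, $P'=Q=R_b$ and $u=\mathbf 1_A$. This gives

$$44\varepsilon nq\le p-q\le11\varepsilon\max\{1,\sqrt{nq}\},$$

so $nq\le1/4$.

Consider the event that some report lies in $A$. Its probability on $(b,\dots,b)$ is at most $nq$. On $(a,b,\dots,b)$ it is larger by $(p-q)(1-q)^{n-1}\ge\frac34(p-q)$. Privacy gives

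$$\tfrac34(p-q)\le2\varepsilon nq+\delta\le\tfrac1{22}(p-q)+\delta.$$

Thus $\mathcal D_T(R_a\|R_b)=p-Tq\le p-q\le2\delta$.

**Step 3: Part 2.** Let $\Delta=R_a-R_b$, $Q=R_x$ and $u=\mathrm{sign}(\Delta)\min\{|\Delta|/Q,H\}$. The integral in Definition 2.2 is $I=\int u\Delta$, and $u^2Q\le u\Delta$. By (5), $I\le11\varepsilon\max\{H,\sqrt{nI}\}$. Since $H\le135\varepsilon n$,

$$I\le\max\{11\varepsilon H,\,121\varepsilon^2n\}\le1500\,\varepsilon^2n.$$

**Step 4: Part 3.** If $R$ is blanket-certified, repeat Step 3 with the distribution $Q$ of Definition 3.1 and $u(*)=0$.

If $R$ is $\varepsilon_0$-certified, then binary randomized response with parameter $\varepsilon_0$ is shuffle private. Part 1 applied to it gives $(e^{\varepsilon_0}-T)/(e^{\varepsilon_0}+1)\le1/2$, so $e^{\varepsilon_0}\le2T+1\le H$. Its indices are therefore untruncated, and part 2 gives

$$\psi\le(e^{\varepsilon_0}-1)^2/e^{\varepsilon_0}\le1500\,\varepsilon^2n.$$

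Now apply (1) to $R$. ∎

### A.2 The proof of Corollary 3.5

For the first row, take $\varepsilon_0=\varepsilon$ and use $\psi\ge\varepsilon^2/2$.

For the second row, choose $\varepsilon_0$ with $\psi=\varepsilon^{3/2}n$ for one round, and $\psi=\varepsilon^2n$ for two rounds. In both cases $\psi\ge1/n$, so $\varepsilon_0\ge c/\sqrt n$. Theorem 3.4 gives a local protocol with $N=\widetilde O(n/\sqrt\varepsilon)$ or $N=\widetilde O(n)$ users, respectively.

Implement each round with $N'$ users, where $N'$ is the least integer that satisfies (2) and is at least $N\log(2N/\beta)$. Each user chooses a uniformly random role in that round, and sends the role together with the corresponding report. This is a single $\varepsilon_0$-LDP randomizer, so it is certified for all public coins and all earlier outputs.

Except with probability $\beta$, all roles are filled. The first shuffled report for each role then reproduces the local protocol. Each user takes part in only one round, so the whole protocol is $(\varepsilon,\delta)$-DP. ∎

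### A.3 The proof of Lemma 4.1

**Step 1: Splitting queries by magnitude.** Put $B_0=\max\{V,\sqrt V\}$ and $B_r=2^rB_0$, stopping at the first $r$ with $B_r\ge H$. There are at most $\tau$ levels, and all $B_r\le3H$. Let $I_0=(0,B_0]$ and $I_r=(B_{r-1},B_r]$. For each *channel* $(r,\sigma)$ with $\sigma=\pm1$, define

$$p_g^{r,\sigma}(x)=\frac{|g(x)|}{B_r}\mathbf 1\{\sigma g(x)\in I_r\}\in[0,1].$$

Then $g=\sum_{r,\sigma}\sigma B_rp_g^{r,\sigma}$. Under (3),

$$\int p^{r,\sigma}_{g_y}(x)\,\omega(dy)\le\frac{2SV}{B_r^2}. \tag{6}$$

For $r\ge1$, this follows from $p_g^{r,\sigma}\le2g^2/B_r^2$. For $r=0$, it follows from $\min\{1,\sqrt V\}=V/B_0$.

**Step 2: The protocol.** Give each channel $M_r$ batches of $m_r$ users, where

$$M_r=\Big\lceil\frac{2SV}{\tau B_r^2}\Big\rceil,\qquad m_r=\big\lceil2^{18}\tau^4(B_r^2/\psi+B_r+1)\big\rceil.$$

Since $V\le\min\{B_r,B_r^2\}$, we have $M_rm_r\le m_r+C\tau^3(SV/\psi+S)$. Summing over the channels gives the bound on $N_0$.

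In each channel, publicly assign every query to an independent uniformly random batch. Fix a batch, and drop $r,\sigma$ from the notation. The *load* of an input is $L(x)=\sum_gp_g(x)$, summed over the queries of the batch. If $L(x)\le4\tau$, the user selects query $g$ with probability $p_g(x)/(4\tau)$, and selects nothing with the remaining probability. If $L(x)>4\tau$, the user selects nothing.

The user then sends one independent bit per query, as in [19]. The bit has mean $1/2$ for the selected query and mean $q=1/(e^{\varepsilon_0}+1)$ for all others. Relative to selecting nothing, the probability of any report changes by a factor in $[\frac1{2(1-q)},\frac1{2q}]$. The endpoints have ratio $e^{\varepsilon_0}$, so the randomizer is $\varepsilon_0$-LDP.

The server draws $Z\sim\mathrm{Poi}(m/2)$, and returns zeros if $Z>m$. Otherwise it keeps the first $Z$ reports and itself generates $m-Z$ reports that select nothing. Let $\theta=1/2-q$, and let $\Sigma_g$ be the sum of the $m$ bits for $g$. The server computes

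$$\widehat p_g=\frac{8\tau}m\cdot\frac{\Sigma_g-mq}\theta.$$

Its answer to $g$ is $\sum_{r,\sigma}\sigma B_r\widehat p_g^{\,r,\sigma}$.

**Step 3: Independence.** Put $p=\mathbb E_\mu p_g$ and $\lambda=mp/(8\tau)$. Define the *ideal estimate*

$$p^\circ=\frac{8\tau}m\Big(J+\frac\Xi\theta\Big),\qquad J\sim\mathrm{Poi}(\lambda).$$

Given $J$, the variable $\Xi$ is a sum of independent centered Bernoulli variables: $J$ with parameter $1/2$, and $(m-J)_+$ with parameter $q$. Let $\Lambda(g,\mu)$ be the law of $\sum\sigma B_rp^\circ$, with independent ideal estimates in the different channels. Its mean is $\mathbb E_\mu g$.

Condition on the assignment to batches, and imagine an unlimited supply of users in each batch. Among the first $Z$ users, the numbers selecting the different queries are independent Poisson variables. Their means fall short of the ideal means by a total of

$$\frac m{8\tau}\,\mathbb E_{x\sim\mu}\big[L(x)\mathbf 1\{L(x)>4\tau\}\big]. \tag{7}$$

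The real estimates of the batch can thus be coupled with independent ideal estimates, with failure probability at most (7) plus $\Pr[Z>m]\le e^{-m/6}$. This bound increases when queries are added, so it suffices to evaluate it on the full list $\mathcal G$.

For fixed $x$, the exponential formula and (6) give

$$\mathbb Ee^{L(x)}=\exp\Big(\frac1M\int(e^{p_{g_y}(x)}-1)\,\omega(dy)\Big)\le e^{2\tau}.$$

Hence $\mathbb E[L(x)\mathbf 1\{L(x)>4\tau\}]\le4\tau e^{-2\tau}$. The batch contributes at most $me^{-2\tau}/2+e^{-m/6}\le me^{-\tau}$ in expectation. Summing over batches proves part 2.

**Step 4: Concentration.** For $|u|\le1$, centered Bernoulli variables with parameters $q$ and $1/2$ have logarithmic moment generating functions at most $qu^2$ and $u^2/8$. Let $|s|\le\theta$ and $s'=s+s^2/(8\theta^2)$, so that $|s'|\le5|s|/(8\theta)$. Conditioning on $J$ gives

$$\log\mathbb Ee^{s(J-\lambda+\Xi/\theta)}\le\frac{mqs^2}{\theta^2}+\lambda(e^{s'}-1-s)\le\frac{(mq+\lambda)s^2}{\theta^2}\le s^2\Big(\frac{6m}\psi+4\lambda\Big).$$

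The last step uses $q/\theta^2=4/\psi$, $\theta^{-2}\le4+16/\psi$ and $\lambda\le m/8$.

We apply this with $s=\pm128\tau^2B_r/m_r$. This is allowed because $B_r/\theta\le2(B_r^2/\psi+B_r+1)$. We obtain

$$\log\mathbb Ee^{\pm16\tau\xi}\le256\tau^2\sum_{r,\sigma}\Big(\frac{384\tau^2B_r^2}{m_r\psi}+\frac{32\tau B_r^2\,\mathbb E_\mu p_g^{r,\sigma}}{m_r}\Big).$$

The first terms sum to at most $768/(2^{18}\tau)$. The second terms sum to at most $96/(2^{18}\tau)$. For the latter, use $\psi<1$ if $\varepsilon_0\le1$, and otherwise use $\sum B_r\mathbb E_\mu p_g^{r,\sigma}=\mathbb E_\mu|g|\le3$.

Therefore $\mathbb Ee^{16\tau|\xi|}\le2e^\tau$. Part 1 follows from Markov's inequality and from $ue^{-16\tau u}\le e^{-2\tau}/8$ for $u\ge1/8$. ∎

### A.4 The proof of Theorem 3.6

Algorithm 1 makes at most $9\tau$ calls to Lemma 4.1. This gives the stated privacy, number of users and number of rounds. It remains to bound the error for a fixed $\mu$.

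Call a probability *negligible* if it is at most $C\tau(N_0+nT)e^{-\tau}$. For large $C_0$, the negligible terms below sum to at most $\beta/2$. The expected numbers of points and of pairs are $O(nT)$.

**Step 1: Verification of (3).** Put $A_K(y)=\mathbb E_{x\sim\mu}\phi_K(f_x(y))$. Let $\mathcal Y_K=\{\underline f\le3K\}$ in the one-round version, and $\mathcal Y_K=\{A_K\le5/8\}$ in the two-round version.

The $y$-coordinates of the pairs at scale $K$ have intensity $48nK\nu$. Since $S=5000n$, it suffices to show, for every $x$, that

$$\int Kg^2\,d\nu\le100V,\qquad\int K|g|\,d\nu\le100\min\{1,\sqrt V\}. \tag{8}$$

Here $g=g_{K,y}(x)$ is integrated over $\mathcal Y_K$. In the two-round version we also need $g=g^{\rm scr}_{K,y}(x)$, integrated over $\mathcal Y$.

Write $\Delta=f_x-\kappa$. Both kinds of query satisfy $K|g|\le|\Delta|$, and $\int|\Delta|\,d\nu\le2$. This proves the second bound in (8) when $V\ge1$. When $V<1$, we have $\kappa=1$ and $V\ge V_{\rm up}$. Splitting the integral at $|\Delta|=H$ and using Cauchy–Schwarz then gives $\int|\Delta|\,d\nu\le\sqrt V+V/H\le2\sqrt V$.

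For the first bound, the estimation queries satisfy

$$Kg^2\le\min\{\Delta^2/K,\ H|\Delta|\}.$$

In case 1 the integral is at most $2H$. In case 2 we have $K\ge\underline f/3$ on $\mathcal Y_K$, so it is at most $3V_{\rm lo}$.

In case 3, the condition $A_K(y)\le5/8$ implies $\Pr_{b\sim\mu}[f_b(y)<8K]\ge1/3$. Hence

$$\int_{\mathcal Y_K}Kg^2\,d\nu\le3\,\mathbb E_{b\sim\mu}\int_{\{f_b<8K\}}Kg^2\,d\nu.$$

If $\kappa=1$, the inner integral is at most $8V_{\rm up}$. Suppose that $\kappa=0$. Where $f_x\le2f_b$, the integrand is at most $16f_x$. Elsewhere $f_x\le2|f_x-f_b|$, and the integrand is at most $32\min\{(f_x-f_b)^2/f_b,\,H|f_x-f_b|\}$. The inner integral is then at most $32(1+V_{\rm up})=32V$.

Finally, consider the screening queries. If $\kappa=0$, then $Kg^2\le f_x/8$ and $V\ge1$. If $\kappa=1$, then $g=0$ unless $\min\{f_x,1\}<8K$, and always $|g|\le\min\{|\Delta|/(8K),1\}$. Thus

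$$Kg^2\le\tfrac18\min\Big\{\frac{\Delta^2}{\min\{f_x,1\}},\ |\Delta|\Big\}.$$

The integral is at most $(V_H(R_x)+V_H(R_{x_0}))/8\le V$. This proves (8).

**Step 2: Passing to independent marks.** Say that screening *succeeds* if every pair with $f(y)\le3K$ is kept and every kept pair has $y\in\mathcal Y_K$. In one round this holds almost surely, because $\underline f\le f$. In two rounds it holds when all screening answers are within $1/8$ of their means, because $f(y)\le3K$ implies $A_K(y)\le3/8$. By Lemma 4.1, screening fails with negligible probability.

When screening succeeds, the list at scale $K$ is contained in a Poisson process of intensity $48nK\nu|_{\mathcal Y_K}$. We may therefore apply part 2 of Lemma 4.1. Except with negligible probability, the estimates agree with variables that are conditionally independent given $\Pi$ and the screening, with laws $\kappa+K\Lambda(g_{K,y},\mu)$.

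Draw additional independent variables with these laws for all remaining points and scales. Every point now carries independent marks $(F_K,F'_K)_K$, whose laws depend only on $y$.

**Step 3: The clipping bias.** By joint convexity, $\mathcal D_T(P\|Q)\le\delta$ whenever $P,Q$ are mixtures of the $R_x$. In particular, $R_\mu\{R_{x_0}=0\}\le\delta$. Define

$$\zeta(y)=\mathbb E_{x\sim\mu}(f_x-Tf)_++(1-Tf)_++f\,\mathbf 1\{f>K_{\max}\}.$$

The last term is at most $2(f-T)_+$, so $\int\zeta\,d\nu\le4\delta$. If $f(y)\le3K$, then $HK\ge Tf(y)$, and

$$|\mathbb EF_K-f(y)|\le\mathbb E_{x\sim\mu}\big(|f_x(y)-\kappa|-HK\big)_+\le\zeta(y). \tag{9}$$

Call $K$ *reliable* for $y$ if $K\ge\max\{f(y)/3,\,8\zeta(y)\}$. At such a scale the bias is at most $K/8$. The tail bounds of Lemma 4.1 also apply, since $\mathbb E_\mu|g_{K,y}|\le f(y)/K\le3$ when $\kappa=0$.

Let $G_z$ be the event that $|F_K-f(y)|\le K/4$ at all reliable scales. Given $y$, it fails with probability at most $6\tau e^{-\tau}$. Hence all $G_z$ hold except with negligible probability.

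**Step 4: Bad outputs.** Call $y$ *bad* if $f(y)<24\zeta(y)$, and *good* otherwise. Then $\int_{\rm bad}f\,d\nu\le96\delta$.

Say that a scale *passes* if $F_K\ge K$. Let $y$ be bad and assume $G_z$. An unreliable scale has $K<8\zeta(y)$. A reliable scale that passes has $K\le4f(y)/3<32\zeta(y)$. The point can therefore be accepted only if $h\le96\zeta(y)$. The expected number of such points is at most $16n\cdot96\cdot4\delta=O(n\delta)$.

**Step 5: Good outputs.** Let $y$ be good. Then $f(y)\le K_{\max}$, and $K$ is reliable exactly when $f(y)\le3K$. Let $K^\circ$ be the largest of *all* passing scales. The *ideal rule* accepts $z$ if $K^\circ$ exists and $h\le\min\{F'_{K^\circ},3K^\circ\}$.

Assume $G_z$, and let $K_0$ be the smallest reliable scale. If $K_0>K_{\min}$, then $f(y)>3K_0/2$, so $K_0$ passes. Thus $K^\circ$ is reliable whenever it exists. If it does not exist, then $K_0=K_{\min}$ and $f(y)\le2K_{\min}$. If it exists, then

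$$\tfrac34K^\circ\le f(y)\le\tfrac52K^\circ. \tag{10}$$

The lower bound holds because $K^\circ$ passes. The upper bound holds because either $2K^\circ$ does not pass or $K^\circ=K_{\max}$.

When screening succeeds and $G_z$ holds, the algorithm agrees with the ideal rule. Indeed, if $h\le3K^\circ$, then $(z,K^\circ)$ is a kept pair by (10), and the algorithm selects it. Otherwise no pair of $z$ passes, and both rules reject.

By the marking theorem, the good outputs accepted by the ideal rule form a Poisson process with intensity $16n\,a(y)\,\nu(dy)$ on the good set, where

$$a(y)=\mathbb E\big[\mathrm{clip}_{[0,3K^\circ]}F'_{K^\circ}\big].$$

The expression inside is read as zero if $K^\circ$ does not exist.

Condition on marks $(F_K)_K$ for which $G_z$ holds and $K^\circ$ exists. The marks $F'_K$ are independent of them. By (9) and (10), clipping changes $F'_{K^\circ}$ by at most $K^\circ|\xi|\mathbf 1\{|\xi|>1/8\}$. The conditional mean of the clipped value is therefore within $\zeta(y)+K_{\max}e^{-\tau}$ of $f(y)$. The case without $K^\circ$ contributes at most $2K_{\min}$, and the failure of $G_z$ at most $3K_{\max}\cdot6\tau e^{-\tau}$. Hence

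$$|a(y)-f(y)|\le\zeta(y)+C\tau Te^{-\tau}.$$

**Step 6: Conclusion.** Add the bad set and the set $\{R_{x_0}=0\}$. The intensity in Step 5 then differs from $16nR_\mu$ in $L^1$ by at most $16n(101\delta+C\tau Te^{-\tau})$.

The accepted outputs are thus within total variation distance $Cn\delta+\beta/2$ of a Poisson process with intensity $16nR_\mu$. That process has fewer than $n$ points with probability at most $e^{-2n}\le\beta/2$. Otherwise, $n$ of its points sampled without replacement have law $R_\mu^{\otimes n}$. ∎

### A.5 The proof of Proposition 3.7

The function $m(u)=\min\{u^2/R_x,H|u|\}$ satisfies $m(u+u')\le4m(u)+4m(u')$. Writing $R_a-R_b=(R_a-R_x)+(R_x-R_b)$, we find inputs $a,x$ with $\int m(\Delta)\ge V_{\rm up}/9$, where $\Delta=R_a-R_x$.

Put $t=18/\sqrt{nV_{\rm up}}\le1/H$. Let $\mu$ be the point mass at $x$, and let $\mu'$ move mass $t$ from $x$ to $a$. Since $(\sqrt{R_{\mu'}}+\sqrt{R_\mu})^2\le6\max\{R_x,t|\Delta|\}$,

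$$\int\big(\sqrt{R_{\mu'}}-\sqrt{R_\mu}\big)^2\ge\frac{t^2}6\int m(\Delta)\ge\frac6n.$$

The $n$-fold products have Hellinger affinity at most $e^{-3}$, so their total variation distance is at least $0.95$. The simulator's transcripts are therefore at distance at least $0.45$. By Pinsker's inequality, their KL divergence is at least $0.4$.

By (1) and $\mathrm{KL}\le\chi^2$, each user contributes at most $2t^2\psi$ in the chain rule. The number of users is thus at least $0.2/(t^2\psi)=nV_{\rm up}/(1620\,\psi)$. ∎

### A.6 The proof of Theorem 5.1

We take $c\le1/4$.

**Step 1: Accuracy of (4).** The server finds the least frequent cell and outputs the opposite of its sign. The cell $(j,-s)$ has probability $t(3/2-t)/(4D)$. The cell $(j,s)$ has probability $t(2-t)/(4D)$, and every other cell has probability at least $(1-t)/(4D)$.

Every competing cell is thus more likely than $(j,-s)$ by a factor of at least $4/3$. By Chernoff bounds, the error probability is at most $2D\exp(-\Omega(nt/D))$. This is at most $0.01$ for large $C$.

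**Step 2: Three partial blankets.** Fix neighboring datasets in which user 1 holds $x$ or $x'$. Sort the questions as $j_1,j_2,\dots$ in decreasing order of popularity among the other users.

Let $G_0$ consist of $j_1$ and those of $x,x'$ that are questions. Split the remaining questions into $G_1$ and $G_2$ by the parity of their position. Each question in $G_1$ or $G_2$ is at most as popular as its predecessor, which has the other parity. Hence, for $k=1,2$, at most half of the other users hold a question in $G_k$.

Change the report distribution of user 1 from $R_x$ to $R_{x'}$ in three steps. Step $k$ changes the cells over $G_k$ and adjusts the mass of $\bot$. Let $P,P'$ be the distributions before and after this step. Define a measure $\rho$ with mass $1/2$ at $\bot$ and mass $\alpha_k/(4D)$ on each cell over $G_k$, where $\alpha_0=t$ and $\alpha_1=\alpha_2=1/2$.

Then $P'\ge\rho$. For some $m\ge n/2$, the report distributions of $m-1$ other users also dominate $\rho$. Moreover, $P-P'=w\rho$ with

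$$|w|\le1/t,\qquad\int w^2\,d\rho\le2\varepsilon/t.$$

For $k=0$, the integral is at most $1/2+6/(4Dt)$. For $k=1,2$, we have $|w|\le1$.

**Step 3: Privacy.** We apply the blanket argument of [4] to $\rho$. Let $Q$ consist of $\rho$ together with its missing mass on a new symbol $*$. The real output is a post-processing of $\mathcal S(P,Q,\dots,Q)$, with $m-1$ copies of $Q$. To see this, assign the stars to a uniformly random subset of the $m-1$ users, and replace each by a draw from that user's leftover distribution. Then add the reports of the remaining users and reshuffle. The same map works for $P'$.

Put $\varepsilon'=\varepsilon/3$. We have $P-e^{\varepsilon'}P'\le(w-\varepsilon')\rho$, and $\mathcal S$ is linear and positive in its first argument. The divergence $\mathcal D_{e^{\varepsilon'}}$ of this step is therefore at most

$$\frac1m\,\mathbb E\Big(\sum_{i=1}^mZ_i\Big)_+,\qquad Z_i=(w(Y_i)-\varepsilon')\mathbf 1\{Y_i\ne*\},\quad Y_i\overset{\rm i.i.d.}\sim Q.$$

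Here $\mathbb EZ_i\le-\varepsilon/6$, $\mathbb EZ_i^2\le3\varepsilon/t$ and $|Z_i|\le2/t$. For $u=t/36$, this gives

$$\mathbb Ee^{uZ_i}\le\exp(-u\varepsilon/6+3u^2\varepsilon/t)=\exp(-\varepsilon t/432).$$

Since $z_+\le e^{uz}/u$, the divergence is at most $e^{-m\varepsilon t/432}/(mu)$. This is at most $\delta/5$ when $n\ge864\log(5/\delta)/(\varepsilon t)$. Chaining the three steps gives $(\varepsilon,\delta)$-DP, because $1+e^{\varepsilon'}+e^{2\varepsilon'}\le5$. Part 1 follows.

**Step 4: Local lower bounds.** Let $\mu_{j,s}$ put mass $1-t$ on $j$ and spread mass $t$ uniformly over $\{v:v_j=s\}$. We use only that the success probability, averaged over uniform $(j,s)$, is at least $2/3$. Let $\mathrm{KL}_j$ be the divergence between the transcripts under $\mu_{j,+}$ and $\mu_{j,-}$. Pinsker's and Jensen's inequalities give $D^{-1}\sum_j\mathrm{KL}_j\ge2/9$.

Let $W$ be $\varepsilon_0$-LDP, and put $d_j=\mathbb E_v[v_jW_v]$ for uniform $v$. Then $W_{\mu_{j,+}}-W_{\mu_{j,-}}=2td_j$. For independent uniform $v,v'$, Bessel's inequality gives $\sum_jd_j^2\le\frac12\mathbb E(W_v-W_{v'})^2$ pointwise. By (1),

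$$\sum_j\mathrm{KL}\big(W_{\mu_{j,+}}\|W_{\mu_{j,-}}\big)\le4t^2\int\frac{\sum_jd_j^2}{\underline W}\le4t^2\psi.$$

In any number of rounds, the chain rule gives $\mathrm{KL}_j\le4Nt^2\psi$ for each $j$. In one round, the randomizers are fixed given the public coins, so $\sum_j\mathrm{KL}_j\le4Nt^2\psi$. Since $D\ge1/\varepsilon$, part 2 follows.

**Step 5: Certified protocols.** Put $\lambda=\log(1/t)$, and suppose that $N<c\varepsilon^{-3/2}t^{-1}\lambda^{-3}$. Fix public coins for which the success probability, averaged over $(j,s)$, is at least $3/4$. The resulting randomizer remains certified for $n'=\max\{N,\lceil4/\varepsilon\rceil\}$ users. By Lemma 3.3, it has $T\le45\varepsilon n'$ and $V_{\rm lo}\le3000\,\varepsilon^2n'$.

Apply case 2 of Theorem 3.6 with $\varepsilon_0=1$ and $\beta=1/24$. Since $\delta\le t^3$ and $t\le c\varepsilon$, the error is at most $1/12$ for small $c$. Run the original analyzer on $N$ of the simulated reports. This is a one-round $1$-LDP protocol with average success probability at least $2/3$ and at most $C\lambda^6(n'+\varepsilon^2n'^2)$ users.

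Step 4, together with $n'\le N+5/\varepsilon$, now gives

$$\frac1{18}\le C\varepsilon t^2\lambda^6\Big(N+2\varepsilon^2N^2+\frac{55}\varepsilon\Big)\le C\big(c\sqrt t\,\lambda^3+2c^2+55t^2\lambda^6\big).$$

The constant $C$ does not depend on $c$, and $t\le c$. The right side therefore tends to zero as $c\to0$. This is a contradiction for small $c$, and part 3 follows. ∎
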